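\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Closed ideals with countable hull in Beurling algebras\\ and sharp growth of the inverse powers of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Agrafeuil's description of the closed ideals with countable hull in a Beurling algebra $A_\omega(\bbt)$ to weights satisfying a one-sided doubling condition, and show that polynomial growth of the weight is not enough. We then fix $s>0$ and a closed set $E\subset\bbt$, and consider the operators with spectrum in $E$ such that $\|T^n\|=O(n^s)$ and $\log^+\|T^{-n}\|=o(\sqrt n)$. Their inverse powers have a common majorant $e^{o(\sqrt n)}$ if and only if $E$ is a countable Carleson set, and we identify the least majorant. It is polynomial if and only if $E$ satisfies the Alexander--Taylor--Williams condition. For infinite $E$, its exponent then lies between $s\kappa$ and $(s+\frac12)\kappa$, where $\kappa$ is the best constant in that condition. Both bounds are attained, for every $s$ and every $\kappa$.
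\end{abstract}

\section{Introduction}

Let $\bbt$ be the boundary of the unit disc $\bbd$, and let $\alpha(z)=z$. A weight is a submultiplicative sequence $\omega:\bbz\to[1,\infty)$. Its Beurling algebra is
$$
A_\omega(\bbt)=\Big\{f\in\mathcal C(\bbt):\ \|f\|_\omega=\sum_{n\in\bbz}|\hat f(n)|\,\omega(n)<\infty\Big\}.
$$
All our weights grow at most polynomially as $n\to+\infty$ and satisfy
$$
\log\omega(-n)=o(\sqrt n)\qquad(n\to+\infty),\eqno(A)
$$
so $A_\omega(\bbt)$ is a regular algebra with character space $\bbt$ (see \cite{Katz}). Let $p=p(\omega)$ be the largest integer such that $\inf_{n\in\bbz}\omega(n)(1+|n|)^{-p}>0$. Then $A_\omega(\bbt)\subset\mathcal C^p(\bbt)$. For a closed ideal $I$ and $0\le j\le p$, let $h^j(I)$ be the set of points at which $f,f',\dots,f^{(j)}$ vanish for all $f\in I$. We call $I$ \emph{standard} if
$$
I=\big\{f\in A_\omega(\bbt):\ f^{(j)}=0\text{ on }h^j(I)\quad(0\le j\le p)\big\}.
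$$
When $\omega(n)=(1+|n|)^s$ we write $A_s(\bbt)$ and $\|\cdot\|_s$, and $A_s^+(\bbt)$ is the subalgebra of functions whose negative Fourier coefficients vanish. Finite sets count as countable.

Agrafeuil \cite[Th\'eor\`eme 3.2]{Agr1} proved that closed ideals with countable hull $h^0(I)$ are standard if $\omega$ satisfies $(A)$ and
$$
\omega(n)=(1+n)^s\ \ (n\ge0),\qquad \big(\omega(-n)/(1+n)^s\big)_{n\ge0}\text{ is nondecreasing}.\eqno(W_s)
$$
The case $s=0$ is due to Zarrabi \cite{Zar1}, and the case of a single point to Atzmon \cite{Atz}. Algebras of analytic functions were later treated by Agrafeuil and Zarrabi \cite{AZ}, under an analytic Ditkin condition. Our first result (Theorem \ref{ideals}) replaces $(W_s)$ by
$$
\omega(m)\le C\,\omega(n)\qquad\text{whenever }n\le m\le2|n|.\eqno(W)
$$
Condition $(W_s)$ implies $(W)$, with $p=[s]$. Condition $(W)$ also holds for $(1+|n|)^s\log^b(e+|n|)$, $b>0$, and for every even doubling weight that increases with $|n|$, even if its order of growth oscillates across several integers. Some regularity is needed, since the conclusion can fail for a weight with $\omega(n)\le(1+|n|)^\e$ (Proposition \ref{counter}).

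\medskip
Our main result concerns operators. Let $E\subset\bbt$ be closed and nonempty, and put $d(z)=d(z,E)$. Let $\calk_s(E)$ be the class of invertible operators $T$ on complex Banach spaces such that
$$
\Sp T\subset E,\qquad\|T^n\|=O(n^s),\qquad\log^+\|T^{-n}\|=o(\sqrt n)\qquad(n\to+\infty).
$$
A \emph{majorant} for $\calk_s(E)$ is a sequence $\rho(n)\ge1$ with $\log\rho(n)=o(\sqrt n)$ such that every $T\in\calk_s(E)$ satisfies $\|T^{-n}\|=O(\rho(n))$. As in \cite{Agr1}, $P(s,t,E)$ means that $n^t$ is a majorant. We put
$$
\tau_s(E)=\inf\{t\ge0:\ P(s,t,E)\text{ holds}\}.
$$
The two relevant geometric conditions are that of Carleson,
$$
\int_\bbt\log^+\frac1{d(\zeta)}\,|d\zeta|<\infty,\eqno(C)
$$
and that of Alexander, Taylor and Williams, which characterizes the interpolation sets for $A^\infty(\bbd)$ \cite{ATW}:
$$
\frac1{|L|}\int_L\log^+\frac1{d(\zeta)}\,|d\zeta|\le C_1\log\frac1{|L|}+C_2\quad\text{for all arcs }L.\eqno(ATW)
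$$
The infimum of the admissible constants $C_1$ is
$$
\kappa(E)=\limsup_{|L|\to0}\ \frac1{|L|\log(1/|L|)}\int_L\log^+\frac1{d(\zeta)}\,|d\zeta|\ \in[1,\infty],
$$
and $(ATW)$ holds exactly when $\kappa(E)<\infty$.

Zarrabi \cite{Zar2} showed that $P(0,0,E)$ holds if and only if $E$ is countable. Agrafeuil \cite[Th\'eor\`eme 5.2]{Agr1} showed that a countable $E$ satisfies $(ATW)$ if and only if it satisfies $(C)$ and $\tau_s(E)<\infty$ for \emph{every} $s\ge0$. That theorem gives no estimate of $\tau_s(E)$. We prove the following for \emph{each single} $s>0$ and every $E$ (Theorem \ref{main}).

\begin{enumerate}
\item[(i)] $\calk_s(E)$ has a majorant if and only if $E$ is countable and satisfies $(C)$. There is then a least majorant $\Omega$, and the order of magnitude of $\log(n+\Omega(n))$ is given by an explicit formula.
\item[(ii)] $\tau_s(E)<\infty$ if and only if $E$ is countable and satisfies $(ATW)$.
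\item[(iii)] If $E$ is countable and infinite, then
$$
s\,\kappa(E)\le\tau_s(E)\le\big(s+\tfrac12\big)\kappa(E).
$$
\end{enumerate}
Thus $(C)$ need not be assumed, one value of $s$ suffices, and $\kappa(E)=\lim_{s\to\infty}\tau_s(E)/s$ in (iii). For every $s>0$ and every finite value of $\kappa$, each bound in (iii) is attained (Propositions \ref{arith} and \ref{random}). So (iii) is the best possible estimate in terms of $s$ and $\kappa(E)$.

The closest quantitative results that we know concern porous sets, which have $\kappa=1$ and may be uncountable. Under stronger assumptions on $\|T^{-n}\|$, Agrafeuil \cite{Agr2} and Agrafeuil and Kellay \cite{AK} obtained every exponent larger than $s+\frac12$. Zarrabi \cite{Zar3}, extending work of Esterle \cite{Est}, obtained the exponent $s$ for the Cantor sets of ratio $1/q$, where $q\ge3$ is an integer. For contractions on Hilbert space, see Ransford \cite{Ran1} and the recent proofs of Esterle's conjecture by Ransford \cite{Ran2} and Verreault \cite{Ver}.

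Below, $c$ and $C$ are positive constants that may change from line to line.

\section{Approximate units for ideals of $A_\omega(\bbt)$}

In this section $\omega$ satisfies $(W)$. By iteration, for each $B\ge2$,
\begin{equation}\label{WB}
\omega(m)\le C_B\,\omega(n)\qquad(n\le m\le B|n|).
\end{equation}
In particular $\omega$ grows at most polynomially on the positive integers, and $\omega(|n|)\le C\omega(n)$. The definition of $p$ therefore gives
\begin{equation}\label{liminf}
\liminf_{n\to+\infty}\omega(n)/n^{p+1}=0.
\end{equation}
We first select good scales, in the manner of P\'olya peaks.

\begin{lemma}\label{peaks}
There is a sequence of integers $N\to\infty$ along which $\omega(N)/N^{p+1}\to0$ and
$$
\omega(N)\min\big\{(m/N)^p,(m/N)^{p+1}\big\}\le2\,\omega(m)\qquad(m\ge1).
$$
\end{lemma}

\begin{proof}
Put $g(m)=\omega(m)/m^p\ge c$. For each integer $R\ge1$, choose $N=N(R)\ge1$ such that
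$$
g(N)(1+R/N)\le2g(m)(1+R/m)\qquad(m\ge1).
$$
Since $(1+R/N)/(1+R/m)\ge\min(1,m/N)$, the stated inequality holds. Also $g(N)/N\le2g(m)(1/R+1/m)$ for all $m$. Letting $R\to\infty$ and using (\ref{liminf}), we get $g(N)/N\to0$. As $g\ge c$, this forces $N\to\infty$.
\end{proof}

Define the polynomials
$$
q_N=\alpha^{2N}\Big(\frac1N\sum_{k=0}^{N-1}\alpha^k\Big)^{p+1},\qquad u_N=(1-q_N)^{p+1},\qquad v_N=1-u_N.
$$
Since $q_N(1)=1$, the polynomial $u_N$ is divisible by $(\alpha-1)^{p+1}$. The next statement extends \cite[Proposition 2.4]{Agr1}.

\begin{prop}\label{ditkin}
If $f\in A_\omega(\bbt)$ and $f(1)=\dots=f^{(p)}(1)=0$, then $\|u_Nf-f\|_\omega\to0$ along the sequence of Lemma \ref{peaks}.
\end{prop}

\begin{proof}
The polynomial $v_N$ is the product of $q_N$ and a polynomial whose norm $\|\cdot\|_0$ is at most $2^{p+1}$. Since $(\alpha-1)\sum_{k<N}\alpha^k=\alpha^N-1$,
\begin{equation}\label{vN}
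\|(\alpha-1)^lv_N\|_0\le CN^{-l}\qquad(0\le l\le p+1).
\end{equation}
These polynomials have their frequencies in $[2N,BN]$, where $B=(p+1)(p+4)$.

Put $\Delta g=(g-g(1))/(\alpha-1)$. On trigonometric polynomials of degree at most $m$, the operator $\Delta$ does not raise the degree and has norm at most $m$ for $\|\cdot\|_0$. For $j\in\bbz$ let
$$
r_j=\alpha^j-\sum_{l=0}^p\binom jl(\alpha-1)^l=(\alpha-1)^{p+1}\Delta^{p+1}\alpha^j.
$$
We have $|\binom jl|\le(1+|j|)^l$, so $\|r_j\|_\omega\le C\omega(j)$. The hypothesis on $f$ gives $f=\sum_j\hat f(j)r_j$.

If $|j|\le N$, the frequencies of $v_Nr_j$ lie in $[N,(B+1)N]$. By (\ref{WB}) and (\ref{vN}),
$$
\|v_Nr_j\|_\omega\le C(|j|/N)^{p+1}\omega(N).
$$
If $|j|>N$, the frequencies of $v_N\alpha^j$ lie in $[j,(B+1)|j|]$. Estimating each term of $r_j$ separately gives
$$
\|v_Nr_j\|_\omega\le C\omega(j)+C(|j|/N)^p\omega(N).
$$
By Lemma \ref{peaks}, $\|v_Nr_j\|_\omega\le C\omega(j)$ in both cases, and $\|v_Nr_j\|_\omega\to0$ for each fixed $j$. Dominated convergence yields $\|v_Nf\|_\omega\to0$.
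\end{proof}

\section{Closed ideals of $A_\omega(\bbt)$}

We use the following theorem of Atzmon \cite{Atz}. If an element $x$ of a unital Banach algebra has spectrum $\{1\}$, if $\|x^n\|$ grows at most polynomially as $n\to+\infty$, and if $\log^+\|x^{-n}\|=o(\sqrt n)$, then $x-1$ is nilpotent.

\begin{lemma}\label{point}
Let $\omega$ satisfy $(W)$ and $(A)$. If $I$ is a closed ideal with $h^0(I)\subset\{1\}$, then $(\alpha-1)^{p+1}\in I$.
\end{lemma}

\begin{proof}
We may assume that $I$ is proper. Atzmon's theorem applies to $x=\alpha+I$. Let $m$ be the largest integer with $(x-1)^m\ne0$. The binomial formula gives $\omega(n)\ge\|x^n\|\ge cn^m$ for large $n$, and so $m\le p$ by (\ref{liminf}).
\end{proof}

\begin{theo}\label{ideals}
If $\omega$ satisfies $(W)$ and $(A)$, every closed ideal of $A_\omega(\bbt)$ with countable hull is standard.
\end{theo}

\begin{proof}
As in \cite{Agr1}, we use the classical division argument. Let $I$ be such an ideal, and let $f^{(j)}=0$ on $h^j(I)$ for $0\le j\le p$. The closed ideal $I(f)=\{g:fg\in I\}$ contains $I$. Suppose that it is proper. Its hull is then countable, compact and nonempty, so it has an isolated point, which we may take to be $1$.

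Taylor expansion at $1$ maps $A_\omega(\bbt)$ onto $\bbc[X]/(X^{p+1})$. The image of $I$ is an ideal $(X^k)$, and $1\in h^j(I)$ exactly when $j<k$. Hence this image contains the image of $f$. Subtracting an element of $I$ from $f$ does not change $I(f)$, so we may assume that $f(1)=\dots=f^{(p)}(1)=0$.

Choose $\Phi\in A_\omega(\bbt)$ equal to $1$ near $1$ and to $0$ near the rest of $h^0(I(f))$. The function $\Phi(1-\Phi)$ vanishes near $h^0(I(f))$, so it belongs to $I(f)$ by regularity. Thus $I(f\Phi)$ contains both $I(f)$ and $1-\Phi$, and its hull is contained in $\{1\}$. By Lemma \ref{point}, $u_Nf\Phi\in I$ for every $N$. Proposition \ref{ditkin} gives $f\Phi\in I$, which contradicts $1\in h^0(I(f))$. Hence $I(f)$ is the whole algebra, and $f\in I$.
\end{proof}

Condition $(W)$ cannot be replaced by a bound on growth.

\begin{prop}\label{counter}
Let $0<s<1$. There are a weight with $\omega(n)\le(1+|n|)^s$ for all $n\in\bbz$, and a closed ideal of $A_\omega(\bbt)$ with countable hull, that is not standard.
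\end{prop}

\begin{proof}
We choose integers $q_k,n_k$ and complex numbers $b_k,c_k$ inductively, and write $\lambda_k=e^{2\pi i/q_k}$. Start with $q_1=2$ and $b_1=c_1=1$. Take for $q_{k+1}$ a large multiple of $2q_k$, and for $n_k$ an odd multiple of $q_k/2$ between $q_{k+1}^{1-s/2}$ and $2q_{k+1}^{1-s/2}$. Put
$$
c_{k+1}=\frac{2c_k}{\lambda_{k+1}^{n_k}-1},\qquad b_{k+1}=\frac12\sum_{l\le k}b_l(\lambda_{k+1}^{n_l}-1).
$$
As $q_{k+1}\to\infty$, we have $|c_{k+1}|\asymp q_{k+1}^{s/2}$ and $b_{k+1}=O(q_{k+1}^{-s/2})$. We can therefore arrange that, for $j\ge2$,
$$
n_{j-1}\le q_j,\quad 4|c_{j-1}|\le|c_j|\le q_j^s,\quad|b_j||c_j|^{1/2}\le2^{-j},\quad2\pi q_{j-1}q_j^{s-1}\le2^{-j}.
$$
Note that $\lambda_k^{n_k}=-1$, and that $\lambda_j^{n_k}=1$ for $j<k$. Define
$$
\phi(n)=\sum_{j\ge2}c_j(\lambda_j^n-1),\qquad\Sigma(n)=\sum_{j\ge2}|c_j||\lambda_j^n-1|.
$$
The function $\Sigma$ is subadditive, and $\Sigma(n)\le C|n|^s$ because $(q_j)$ is lacunary. For $n=n_k$, the terms with $j\ge k+2$ have total modulus at most $1/4$. If $k\ge2$, the terms $j=k$ and $j=k+1$ equal $-2c_k$ and $2c_k$. Hence
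$$
|\phi(n_1)-2|\le\tfrac14,\qquad|\phi(n_k)|\le\tfrac14,\quad\Sigma(n_k)\le5|c_k|\quad(k\ge2).
$$

Let $\omega(n)$ be the infimum of $(1+|m|)^s\prod_{k\ge2}|c_k|^{r_k/2}$ over all finite representations $n=m+\sum_{k\ge2}r_kn_k$ with $m\in\bbz$ and integers $r_k\ge0$. This is a weight. It satisfies $\omega(n)\le(1+|n|)^s$, so that $p(\omega)=0$, and $\omega(n_k)\le|c_k|^{1/2}$ for $k\ge2$.

We claim that $|\phi|\le C\omega$. Write a representation as $n=m+n_{k_1}+\dots+n_{k_R}$ with $k_1\ge\dots\ge k_R\ge2$. If $R=0$, use $|\phi(n)|\le\Sigma(m)$. Otherwise
$$
|\phi(n)|\le|\phi(n_{k_1})|+\Sigma(n-n_{k_1})\le\tfrac14+C|m|^s+5\sum_{l=2}^R|c_{k_l}|.
$$
For $R\ge2$ the last sum is at most $(R-1)|c_{k_2}|\le2^{R-2}|c_{k_1}c_{k_2}|^{1/2}\le\prod_l|c_{k_l}|^{1/2}$. This proves the claim.

So $\langle\phi,g\rangle=\sum\hat g(n)\phi(n)$ is continuous on $A_\omega(\bbt)$, and
$$
I=\{g:\ \langle\phi,\alpha^ng\rangle=0\text{ for all }n\in\bbz\}
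$$
is a closed ideal. For smooth $g$, Fubini's theorem gives $\langle\phi,g\rangle=\sum_{j\ge2}c_j(g(\lambda_j)-g(1))$. Hence $h^0(I)\subset E=\{1\}\cup\{\lambda_j:j\ge2\}$. The function $f=\sum_{k\ge1}b_k(\alpha^{n_k}-1)$ belongs to $A_\omega(\bbt)$, and it vanishes on $E$ by the choice of the $b_j$. However, $|\langle\phi,f\rangle-2|\le\frac14\sum|b_k|<1$, so $f\notin I$.
\end{proof}

\section{Interpolation}

From now on $s>0$ and $p=[s]$. In this section $E$ is any nonempty closed subset of $\bbt$. Let $I_s(E)$ be the ideal of those $f\in A_s(\bbt)$ with $f=\dots=f^{(p)}=0$ on $E$. For $n\ge1$ put
$$
\Omega(n)=\Omega_{s,E}(n)=\inf\big\{\|f\|_s:\ f\in A_s^+(\bbt),\ f-\alpha^{-n}\in I_s(E)\big\}\in[1,\infty].
$$
When $(C)$ holds, let $U\ge0$ be the Poisson integral of $\log(2/d)$, and put
$$
M(r)=\max_{|z|=r}U(z),\qquad\Lambda(n)=\min_{0<r<1}\max\Big\{M(r),\ n\log\frac1r\Big\}.
$$
Since $d(\zeta)\le|\zeta-a|$ for every $a\in E$,
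\begin{equation}\label{Ulow}
U(z)\ge\log\frac2{d(z)},\qquad M(r)\ge\log\frac2{1-r}.
\end{equation}
The function $M$ is continuous and nondecreasing, so $\Lambda(n)=M(r_n)=n\log(1/r_n)$ for some $r_n$. Distinguishing the cases $1-r\le n^{-1/2}$ and $1-r>n^{-1/2}$ gives $\Lambda(n)\ge\frac12\log n$.

The Poisson integral of a finite measure without atoms is $o(1/(1-|z|))$, uniformly as $|z|\to1$. Taking $r=1-\e/\sqrt n$, we conclude that $\Lambda(n)=o(\sqrt n)$.

\begin{lemma}\label{poisson}
If $(C)$ holds, then $\kappa(E)=\limsup_{r\to1}M(r)/\log\frac1{1-r}$.
\end{lemma}

\begin{proof}
Let $\gamma>\kappa(E)$. The mean of $\log(2/d)$ over any arc of length $2x$ is at most $\gamma\log(1/x)+C$. The mean of $\log(1/|\theta|)$ over $[-x,x]$ is $\log(1/x)+1$. The Poisson kernel $P_r$ is an average of normalized indicator functions of centred arcs. Hence
$$
M(r)\le\frac\gamma{2\pi}\int_{-\pi}^\pi P_r(\theta)\log\frac1{|\theta|}\,d\theta+C\le\gamma\log\frac1{1-r}+C.
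$$
Conversely, fix a small $\e>0$. Given a short arc $L$, let $L'$ be the concentric arc of length $(1+2\e)|L|$, and let $1-r=\e^2|L|$. For $\xi\in L$, the harmonic measure of $L'$ at $r\xi$ is at least $1-C\e$. By Fubini's theorem,
$$
(1+2\e)|L|\,M(r)\ge\int_{L'}U(r\zeta)\,|d\zeta|\ge(1-C\e)\int_L\log\frac2{d(\xi)}\,|d\xi|.
$$
Let $|L|\to0$, and then $\e\to0$.
\end{proof}

The next estimate adapts the lower bound for compressed shifts in \cite[Section 2]{Ran1}. The outer function $e^{-sU}$ takes the place of the inner function.

\begin{lemma}\label{lower}
If $\Omega(n)<\infty$ for some $n$, then $(C)$ holds, and
$$
\Omega(n)+n^s\ge c\,\min\big\{r^{-n},e^{sM(r)}\big\}\qquad(0<r<1),
$$
where $c$ depends only on $s$.
\end{lemma}

\begin{proof}
We have $|e^{iy}-\sum_{l\le p}(iy)^l/l!|\le2|y|^s$ for real $y$. Expanding at a nearest point of $E$, we obtain $|g(\zeta)|\le C\|g\|_sd(\zeta)^s$ for all $g\in I_s(E)$.

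Let $f$ be admissible in the definition of $\Omega(n)$. The function $G=1-\alpha^nf$ is in the disc algebra, $G(0)=1$, and $|G|\le C(\|f\|_s+n^s)d^s$ on $\bbt$. As $\log|G|$ is integrable, $(C)$ holds. As $\log|G|$ is dominated in $\bbd$ by its Poisson integral,
$$
1-|z|^n\|f\|_s\le|G(z)|\le C(\|f\|_s+n^s)e^{-sU(z)}.
$$
Choose $z$ with $|z|=r$ and $U(z)=M(r)$.
\end{proof}

Put $B=A_s^+(\bbt)/(I_s(E)\cap A_s^+(\bbt))$. Let $x$ be the class of $\alpha$ in $B$, and let $R(z)=(z-x)^{-1}$. The following lemma combines Carleson's construction \cite{Carl} with a resolvent argument of the type used in \cite{Atz}.

\begin{lemma}\label{outer}
Assume $(C)$. Then $\Sp x\subset E$ and $\Omega(n)=\|x^{-n}\|$. There are an outer function $F$ with $|F|\asymp e^{-U}$ in $\bbd$, and an integer $K$, such that $\|R(z)\|\le C|F(z)|^{-K}$ in $\bbd$.
\end{lemma}

\begin{proof}
On each complementary arc $\{e^{i\theta}:a<\theta<b\}$ of $E$, put
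$$
\varphi(e^{i\theta})=-\log\frac{(\theta-a)(b-\theta)}{b-a}.
$$
Then $\varphi=\log(2/d)+O(1)$ is integrable, and $|\varphi^{(k)}|\le C_kd^{-k}$ for $k\ge1$. Let $\Psi$ be the Herglotz integral of $\varphi$, and let $F=e^{-\Psi}$. Then $|F|\asymp e^{-U}$, and $|F(z)|\le Cd(z)$ by (\ref{Ulow}).

We claim that $|\Psi^{(k)}(z)|\le C_kd(z)^{-k-2}$ for $k\ge1$. This is immediate if $1-|z|\ge d(z)/2$. Otherwise, take a smooth cutoff $\chi$ at scale $d(z)$, equal to $1$ within distance $d(z)/8$ of $z/|z|$ and supported within distance $d(z)/4$. The contribution of $(1-\chi)\varphi$ is at most $C\|\varphi\|_{L^1}d(z)^{-k-1}$. That of $\chi\varphi$ is at most
$$
2\sum_{n\ge1}n^k|\widehat{\chi\varphi}(n)|\le C\|\chi\varphi\|_{\mathcal C^{k+1}}\le Cd(z)^{-k-2}.
$$
This proves the claim. In particular $\Psi$ extends continuously to $\overline\bbd\setminus E$.

Put $H=F^K$ with $K=3p+10$. Then $|H^{(m)}(z)|\le Cd(z)^{K-3m}$ for $m\le p+3$. Hence $H\in A_{s+1}^+(\bbt)\cap I_s(E)$, and $H$ has no zero in $\overline\bbd\setminus E$. For $|z|\le1$, the function $Q_z=(H(z)-H)/(z-\alpha)$ satisfies $\|Q_z\|_s\le\|H\|_{s+1}$, and $(z-x)Q_z(x)=H(z)$. This gives the assertions about the spectrum and the resolvent.

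Finally, $f(x)=x^{-n}$ if and only if $1-\alpha^nf\in I_s(E)$, that is, if and only if $f-\alpha^{-n}\in I_s(E)$.
\end{proof}

\begin{prop}\label{general}
If $(C)$ fails, then $\Omega\equiv\infty$. If $(C)$ holds, then
$$
\log\big(n+\Omega(n)\big)\asymp\Lambda(n)=o(\sqrt n)\qquad(n\to\infty).
$$
\end{prop}

\begin{proof}
The first assertion is contained in Lemma \ref{lower}. Assume $(C)$. Since $R(z)=-\sum_{n\ge1}z^{n-1}x^{-n}$ in $\bbd$, Lemma \ref{outer} and Cauchy's inequality give $\Omega(n)\le Cr^{-n}e^{KM(r)}$. Take $r=r_n$ here and in Lemma \ref{lower}. We obtain
$$
\log\Omega(n)\le(K+1)\Lambda(n)+C,\qquad\log(\Omega(n)+n^s)\ge\min(1,s)\Lambda(n)-C.
$$
Since $\Lambda(n)\ge\frac12\log n$, the result follows.
\end{proof}

When $\kappa(E)<\infty$, this already gives a polynomial bound. To reach the sharp exponent, we transfer the bound on the positive powers of $x$ to an $L^2$ estimate on the circle.

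\begin{lemma}\label{L2}
Assume $\kappa(E)<\infty$, and let $\sigma>s+\frac12$. For all $S\in B^*$ with $\|S\|\le1$,
$$
\int_\bbt|S(R(\zeta))|^2\,d(\zeta)^{2\sigma}\,|d\zeta|\le C.
$$
\end{lemma}

\begin{proof}
Use Lemmas \ref{poisson} and \ref{outer} inside the disc, and the Neumann series outside. They give $A>0$ such that $\|R(z)\|\le C\big|1-|z|\big|^{-A}$ for $|z|\le3$, $|z|\ne1$.

The function $\log\|R\|$ is subharmonic off $E$. The area mean of $-\log\big|1-|w|\big|$ over any disc of radius $\varrho\le1$ is at most $\log(1/\varrho)+C$. Taking the disc with centre $z$ and radius $d(z)/4$, we get $\|R(z)\|\le Cd(z)^{-A}$ for $|z|\le2$. Cauchy's inequalities for the derivatives of $R$ then give
\begin{equation}\label{powers}
\|R(\zeta)^{m+1}\|\le C_m\,d(\zeta)^{-A-m}\qquad(\zeta\in\bbt\setminus E).
\end{equation}

For integers $m,N\ge1$, put $q(u)=\frac1N\sum_{k<N}u^k$. The coefficients of $q^m$ form a probability distribution. Hence
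$$
\frac{1-q(u)^m}{1-u}=\sum_{k<mN}b_ku^k\quad\text{with }0\le b_k\le1.
$$
Substituting $u=x/\zeta$ and using $q(u)=(1-u^N)/(N(1-u))$, we obtain
\begin{equation}\label{identity}
R(\zeta)=\sum_{k<mN}b_k\zeta^{-k-1}x^k+N^{-m}\zeta^m(1-\zeta^{-N}x^N)^mR(\zeta)^{m+1}.
\end{equation}
By (\ref{powers}), the last term has norm at most $C_mN^{s-m}d(\zeta)^{-A-m}$.

Choose $\e>0$ with $(1+\e)(2s+1)<2\sigma$, and then $m$ with $m\e\ge(1+\e)s+A$. On the set $V_j=\{\zeta\in\bbt:2^{-j}<d(\zeta)\le2^{1-j}\}$, $j\ge0$, use (\ref{identity}) with $N=\lceil2^{j(1+\e)}\rceil$. The last term is then bounded independently of $j$. Since $|S(x^k)|\le(1+k)^s$, Parseval's identity gives
$$
\int_{V_j}|S(R(\zeta))|^2\,|d\zeta|\le CN^{2s+1}\le C2^{j(1+\e)(2s+1)}.
$$
Multiply by $2^{-2j\sigma}$ and sum over $j$.
\end{proof}

\begin{theo}\label{exponent}
If $E$ is infinite, then
$$
s\,\kappa(E)\le\limsup_{n\to\infty}\frac{\log\Omega(n)}{\log n}\le\big(s+\tfrac12\big)\kappa(E).
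$$
If $E$ is finite, then $\kappa(E)=1$ and $\Omega(n)\asymp n^p$.
\end{theo}

\begin{proof}
For finite $E$, the value of $\kappa(E)$ is immediate. Hermite interpolation gives $\Omega(n)\le Cn^p$, and the $p$-th derivative at a point of $E$ gives $\Omega(n)\ge cn^p$.

Let $E$ be infinite. If $(C)$ fails, all three quantities are infinite. So assume $(C)$.

\emph{Upper bound.} Let $\kappa(E)<\gamma<\infty$ and $\sigma>s+\frac12$. For $\|S\|\le1$ put $G=S\circ R$. Since $GF^K$ is bounded and $F$ is outer, $GF^\sigma$ belongs to the Smirnov class. By Lemma \ref{L2} and Smirnov's theorem, $\|GF^\sigma\|_{H^2}\le C$. Therefore
$$
|S(x^{-n})|\le\frac{r^{1-n}}{2\pi}\int_\bbt|G(r\zeta)|\,|d\zeta|\le Cr^{1-n}e^{\sigma M(r)}.
$$
Take $r=1-1/n$ and the supremum over $S$. Lemma \ref{poisson} gives $\Omega(n)\le Cn^{\sigma\gamma}$.

\emph{Lower bound when $\kappa(E)>1$.} Let $1<\gamma<\kappa(E)$. By Lemma \ref{poisson}, there are $r$ arbitrarily close to $1$ with $M(r)\ge\gamma\log\frac1{1-r}$. For such $r$ put $n=\lceil\frac{s\gamma}{1-r}\log\frac1{1-r}\rceil$. Then $r^{-n}\ge(1-r)^{-s\gamma}$ and $\log n\sim\log\frac1{1-r}$. Lemma \ref{lower} gives $\Omega(n)+n^s\ge n^{s\gamma-o(1)}$, and the term $n^s$ is negligible.

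\emph{Lower bound when $\kappa(E)=1$.} There are points $e^{i\theta},e^{i(\theta+\delta)}\in E$ with $\delta>0$ arbitrarily small. Let $n=[\pi/\delta]$, and let $f$ be admissible for $\Omega(n)$. Comparing its $p$-th angular derivatives at the two points, we find
$$
n^p\le n^p|1-e^{-in\delta}|\le2\|f\|_s\,\delta^{s-p}.
$$
Thus $\Omega(n)\ge cn^s$ for these $n$.
\end{proof}

For $t\ge s$, let $A_{s,t}(\bbt)$ be the algebra whose weight is $(1+n)^s$ for $n\ge0$ and $(1+|n|)^t$ for $n<0$. In \cite{Agr1}, $E$ is called an interpolation set for this algebra if $A_{s,t}(\bbt)\subset A_s^+(\bbt)+I_s(E)$. By the open mapping theorem, this is equivalent to $\Omega(n)=O(n^t)$. Theorem \ref{exponent} therefore shows that \emph{an arbitrary closed set satisfies $(ATW)$ if and only if it is an interpolation set for one algebra $A_{s,t}(\bbt)$ with $s>0$}. The converse half of \cite[Th\'eor\`eme 4.3]{Agr1} required all values of $s$ and a countable set.

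\section{Interpolation and operators}

\begin{prop}\label{transfer}
1) If $E$ is countable and satisfies $(C)$, then $\Omega$ is a majorant for $\calk_s(E)$.

2) If $\calk_s(E)$ has a majorant $\rho$, then $E$ satisfies $(C)$ and $\Omega(n)=O(\rho(n))$.

3) If $\calk_s(E)$ has a majorant, then $E$ is countable.
\end{prop}

\begin{proof}
1) This is the argument of \cite[Proposition 5.1]{Agr1}. Given $T\in\calk_s(E)$, put
$$
\omega(n)=(1+n)^s,\qquad\omega(-n)=(1+n)^s\max_{0\le k\le n}\|T^{-k}\|\qquad(n\ge0).
$$
This weight satisfies $(W_s)$ and $(A)$. The kernel $I$ of $f\mapsto f(T)=\sum\hat f(n)T^n$ is a closed ideal of $A_\omega(\bbt)$. As $r\to1$,
$$
\sum_{n\in\bbz}r^{|n|}\zeta^{-n}T^n=(1-r\bar\zeta T)^{-1}+r\zeta(T-r\zeta)^{-1}\longrightarrow0
$$
locally uniformly on $\bbt\setminus E$. So $f(T)=0$ whenever the support of $f$ misses $E$, and hence $h^0(I)\subset E$. By Theorem \ref{ideals}, $I\supset I_s(E)\cap A_\omega(\bbt)$. Every $f$ admissible for $\Omega(n)$ thus satisfies $f(T)=T^{-n}$, and so $\|T^{-n}\|\le C\Omega(n)$. Finally $\log\Omega(n)=o(\sqrt n)$ by Proposition \ref{general}.

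2) Put $C_\e=\sup_k(\log\rho(k)-\e\sqrt k)^+$ and $\psi(n)=\inf_{\e>0}(\e\sqrt n+C_\e)$. The function $\psi$ is nonnegative, nondecreasing and concave, hence subadditive. Also $\log\rho(n)\le\psi(n)=o(\sqrt n)$. Define
$$
\omega(n)=(1+n)^s\quad(n\ge0),\qquad\omega(-n)=(1+n)^se^{\psi(n)}\quad(n\ge1).
$$
This weight satisfies $(A)$, and $\rho(n)=o(\omega(-n))$.

Let $J=I_s(E)\cap A_\omega(\bbt)$. By regularity its hull is $E$, so multiplication by $\alpha$ on $A_\omega(\bbt)/J$ belongs to $\calk_s(E)$. Hence there is $n_0$ such that
$$
\|\alpha^{-n}+J\|\le C\rho(n)<\tfrac12\omega(-n)\qquad(n>n_0).
$$
Let $V$ be the closed subspace $\alpha^{-n_0}A_s^+(\bbt)$. Replace each monomial $\alpha^{-n}$, $n>n_0$, by a representative of at most half its norm. This shows that each $f\in A_\omega(\bbt)$ is congruent modulo $J$ to $v+f_1$, where $v\in V$, $\|v\|_\omega\le\|f\|_\omega$ and $\|f_1\|_\omega\le\frac12\|f\|_\omega$. Iterating, we get $A_\omega(\bbt)=V+J$.

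Apply this to $\alpha^{-n_0-1}$ and multiply by $\alpha^{n_0}$. We obtain $\Omega(1)<\infty$, and Lemma \ref{lower} gives $(C)$. By Lemma \ref{outer} and Proposition \ref{general}, multiplication by $x$ on $B$ belongs to $\calk_s(E)$. Its inverse powers have norms $\Omega(n)$, so $\Omega(n)=O(\rho(n))$.

3) We use singular inner functions, as in \cite{Zar2,Agr1}, but fit the measure to the majorant $\rho$. By 2), $E$ has Lebesgue measure zero. Suppose that $E$ is uncountable, and let $a$ be a condensation point of $E$. Choose $n_j\ge16^j$ with $\log\rho(n_j)\le4^{-j}\sqrt{n_j}$. Choose probability measures $\mu_j$ without atoms, carried by the points of $E$ within distance $n_j^{-1/2}$ of $a$. Let $\Theta$ be the singular inner function for which $-\log|\Theta|$ is the Poisson integral of $\sum_{j\ge1}2^{-j}\mu_j$. Let $y$ be the class of $\alpha$ in $H^\infty/\Theta H^\infty$.

For $z\in\overline\bbd\setminus E$, the function $(\Theta(z)-\Theta)/(z-\alpha)$ is bounded and $\Theta(z)\ne0$. Therefore $\Sp y\subset E$, and
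$$
\|(z-y)^{-1}\|\le\frac2{(1-|z|)|\Theta(z)|}\qquad(z\in\bbd).
$$
The measure has no atoms, so Cauchy's inequality on $|z|=1-\e/\sqrt n$ gives $\log^+\|y^{-n}\|=o(\sqrt n)$. Hence multiplication by $y$, which is a contraction, belongs to $\calk_s(E)$.

If $f$ represents $y^{-n}$, then $1-\alpha^nf=\Theta g$ with $\|g\|_\infty\le1+\|f\|_\infty$. As in \cite{Ran1}, it follows that
$$
1\le(1+\|y^{-n}\|)(|z|^n+|\Theta(z)|)\qquad(z\in\bbd).
$$
At $z=(1-n_j^{-1/2})a$, both $|z|^{n_j}$ and $|\Theta(z)|$ are at most $\exp(-2^{-j-2}\sqrt{n_j})$. Thus $\|y^{-n_j}\|/\rho(n_j)\to\infty$, a contradiction.
\end{proof}

We can now state the main theorem.

\begin{theo}\label{main}
Let $E\subset\bbt$ be closed and nonempty, and let $s>0$.

(i) $\calk_s(E)$ has a majorant if and only if $E$ is countable and satisfies $(C)$. In that case $\Omega$ is a majorant, some $T\in\calk_s(E)$ satisfies $\|T^{-n}\|=\Omega(n)$ for all $n\ge1$, and $\log(n+\Omega(n))\asymp\Lambda(n)$.

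(ii) $P(s,t,E)$ holds for some $t$ if and only if $E$ is countable and satisfies $(ATW)$.

(iii) If $E$ is countable and infinite, then $s\kappa(E)\le\tau_s(E)\le(s+\frac12)\kappa(E)$. If $E$ is finite, then $\tau_s(E)=[s]$.
\end{theo}

\begin{proof}
Assertion (i) follows from Propositions \ref{transfer} and \ref{general}, with $T$ the multiplication by $x$ on $B$. In particular, $P(s,t,E)$ holds if and only if $E$ is countable and $\Omega(n)=O(n^t)$. Theorem \ref{exponent} now gives (ii) and (iii).
\end{proof}

It remains to show that both bounds in (iii) are attained. The following lemma controls $\kappa$ in the two examples. We first note that a nonempty closed set $Z$ has $\kappa(Z)=1$ if and only if
\begin{equation}\label{kone}
\int_L\log^+\frac{|L|}{d(\zeta,Z)}\,|d\zeta|=o\Big(|L|\log\frac1{|L|}\Big)\quad\text{uniformly as }|L|\to0.
\end{equation}
Indeed, either the integrand vanishes on $L$, or $d(\cdot,Z)\le2|L|$ throughout $L$.

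\begin{lemma}\label{count}
Let $\kappa(Z)=1$ and $\gamma\ge1$, and put $\varrho(\zeta)=c\,d(\zeta,Z)^\gamma$ for some $c>0$. Suppose that for every $\zeta\in\bbt$, the open disc with centre $\zeta$ and radius $\varrho(\zeta)$ contains at most $K$ points of $E$. Then $\kappa(E)\le\gamma$.
\end{lemma}

\begin{proof}
Decreasing $c$, we may assume that $\varrho$ is $\frac12$-Lipschitz. Given a short arc $L$, put $\varrho_L=\min(\varrho,|L|)$. Almost everywhere on $L$,
$$
\log^+\frac1{d(\zeta,E)}\le\gamma\log\frac1{|L|}+\gamma\log^+\frac{|L|}{d(\zeta,Z)}+C+\sum_{a\in E}\log^+\frac{\varrho_L(\zeta)}{|\zeta-a|}.
$$
By (\ref{kone}), it suffices to show that the integral of the last sum over $L$ is $O(|L|)$.

Only points $a$ within distance $|L|$ of $L$ contribute. Where the term indexed by $a$ is nonzero, $\varrho_L(\zeta)\le2\varrho_L(a)$. So its integral is at most $C\varrho_L(a)$. The arcs $\{\zeta\in\bbt:|\zeta-a|<\varrho_L(a)/2\}$ lie within distance $2|L|$ of $L$. They cover each point at most $K$ times, because $|\zeta-a|<\varrho(\zeta)$ on them. Hence $\sum\varrho_L(a)\le CK|L|$.
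\end{proof}

The first example uses roots of unity, as do the arguments for Cantor sets in \cite{Est,Zar3}.

\begin{prop}\label{arith}
For every real $\gamma\ge1$, there is a countably infinite closed set $E$ such that $\kappa(E)=\gamma$ and $\tau_s(E)=s\gamma$ for all $s>0$.
\end{prop}

\begin{proof}
Put $q_j=2^{j!}$ and $\ell_j=q_j^{-1/\gamma}$. For a large $j_0$, let
$$
E_j=\{e^{2\pi ik/q_j}:\ k\in\bbz,\ \ell_j\le k/q_j\le2\ell_j\},\qquad E=\{1\}\cup\bigcup_{j\ge j_0}E_j.
$$
Lemma \ref{count} with $Z=\{1\}$ gives $\kappa(E)\le\gamma$. On the arc $\{e^{2\pi iu}:\ell_j\le u\le2\ell_j\}$ we have $d\le2\pi\ell_j^\gamma$. So $\kappa(E)=\gamma$, and it remains to prove $\tau_s(E)\le s\gamma$.

By Theorem \ref{exponent}, $\Omega(n)=O(n^t)$ for some integer $t\ge s$. So every smooth $g$ is congruent modulo $I_s(E)$ to an element of $A_s^+(\bbt)$ of norm at most $C\|g\|_t\le C\|g\|_{\mathcal C^{t+1}}$.

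Fix $\e>0$ and an integer $m$ with $m\e/(1+\e)\ge t+1$. For large $n$, choose $j$ with $\ell_j^{-1}\le n^{1+\e}<\ell_{j+1}^{-1}$, and write $\ell=\ell_{j+1}$. Let $q$ be the least multiple of $q_j$ with $q\ge n$. Then $q\le\max(q_j,2n)$ and $q_j=\ell^{-\gamma/(j+1)}$. So for large $n$,
$$
q\le2n^{(1+\e)\gamma},\qquad q\ell\le2\ell^{\e/(1+\e)}.
$$
Put $g=\alpha^{-n}(1-\alpha^q)^m$. The function $\alpha^{-n}-g$ belongs to $A_s^+(\bbt)$ and has norm at most $Cq^s$.

The function $g$ has zeros of order $m>p$ on $E_{j_0},\dots,E_j$, and the rest of $E$ lies in $\{e^{i\theta}:|\theta|\le4\pi\ell\}$. Let $\chi$ be a smooth cutoff at scale $\ell$, equal to $1$ for $|\theta|\le5\pi\ell$ and supported in $|\theta|\le10\pi\ell$. Then $g-\chi g\in I_s(E)$. For complex $\theta$ with $|\theta|\le20\pi\ell$, we have $|g(e^{i\theta})|\le C(q\ell)^m$. By Cauchy's inequalities,
$$
\|\chi g\|_{\mathcal C^{t+1}}\le C\ell^{-t-1}(q\ell)^m\le C.
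$$
Hence $\Omega(n)\le Cq^s\le Cn^{(1+\e)s\gamma}$. Since $\e$ is arbitrary, the proof is complete.
\end{proof}

The second example relies on square-root cancellation in random sums, an idea familiar from Salem's construction of measures with small Fourier coefficients.

\begin{prop}\label{random}
For every real $\gamma\ge1$ and every $s>0$, there is a countably infinite closed set $E$ such that $\kappa(E)=\gamma$ and $\tau_s(E)=(s+\frac12)\gamma$.
\end{prop}

\begin{proof}
We identify $e^{i\theta}$ with $\theta$.

\emph{Step 1: a large Cantor set with $\kappa=1$.} Start from $[0,1]$. At step $k\ge1$, remove from each remaining arc its open middle part of proportion $(k+3)^{-1/2}$. After step $k$ there remains a set $Z_k$, made of $2^k$ arcs of length $\ell_k$. We have $\frac14\le\ell_{k+1}/\ell_k\le\frac12$ and $|Z_k|\ge e^{-C\sqrt k}$. Let $Z=\bigcap Z_k$.

Consider one arc of $Z_k$. On a gap removed from it at step $k+m$, the mean of $\log(\ell_k/d(\cdot,Z))$ is at most $C(m+\log(k+2))$. The proportion of the arc that survives step $k+m$ is at most $\exp(-m/\sqrt{k+m+3})$. The sum of these proportions over $m\ge0$ is $O(\sqrt k)$. So the mean of $\log(\ell_k/d(\cdot,Z))$ over the arc is $O(\sqrt k)$.

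An arc $L$ with $\ell_{k+1}<|L|\le\ell_k$ meets at most two arcs of $Z_k$. The set $L\setminus Z_k$ consists of at most three arcs, which contribute $O(|L|)$ to the integral in (\ref{kone}). That integral is therefore $O(|L|\sqrt k)$, and $\kappa(Z)=1$.

\emph{Step 2: random quadrature.} Let $\Gamma_j$ be the second arc of $Z_j$, counting from $\theta=0$. The arcs $\Gamma_j$ are disjoint and tend to $\theta=0$. Fix $j$, and put $Y=Y_j=\Gamma_j\cap Z_{j^2}$ and $\ell=\ell_{j^2}$. Below, $o(1)$ refers to $j\to\infty$. We have $|Y|=2^{-j}|Z_{j^2}|=\ell^{o(1)}$. Divide each arc of $Y$ into equal arcs $J$ of length $\delta\in[\ell^\gamma/2,\ell^\gamma]$.

Fix a smooth function $\psi_0\ge0$ of integral $1$, supported in $(0,1)$. Put $\psi(\theta)=|Y|^{-1}\psi_0((\theta-a)/\ell)$ on each arc $[a,a+\ell]$ of $Y$, and $\psi=0$ elsewhere. Then $\int\psi\,d\theta=1$, and $|\int e^{ik\theta}\psi\,d\theta|\le C_m(k\ell)^{-m}$ for all $k,m\ge1$. So there is a positive integer $n\le\ell^{-1-o(1)}$ such that the measure $d\nu=e^{in\theta}\psi\,d\theta$ satisfies
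\begin{equation}\label{nu}
\nu(\alpha^{-n})=1,\qquad|\nu(\alpha^k)|\le\delta^{s+1}\quad(k\ge0).
\end{equation}

Let $\mathcal L_J$ be Lagrange interpolation by polynomials in $\theta$ of degree at most $p$, at $p+1$ equally spaced nodes of $J$. Choose independent points $\xi_J$, uniformly distributed in $J$. Define
$$
\mu_J(f)=\int_J\mathcal L_Jf\,d\nu+\delta\,e^{in\xi_J}\psi(\xi_J)\,(f-\mathcal L_Jf)(\xi_J),\qquad\mu=\sum_J\mu_J.
$$
Each $\mu_J$ is a measure carried by at most $p+2$ points of $J$.

For $k\in\bbz$, the $|Y|/\delta$ variables $\mu_J(\alpha^k)-\int_J\alpha^k\,d\nu$ are independent and have mean zero. By the error bound for Lagrange interpolation, their moduli are at most $C\delta|Y|^{-1}\min(1,|k|\delta)^{p+1}$. Hoeffding's inequality says that a sum of $N$ independent centred complex variables of modulus at most $b$ exceeds $ub\sqrt N$ in modulus with probability at most $4e^{-u^2/4}$. Take $u=C\sqrt{\log(2+|k|)}$ with $C$ large, so that these probabilities add up over $k\in\bbz$ to less than $1$. We can then fix the points $\xi_J$ so that
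\begin{equation}\label{hoeff}
|\mu(\alpha^k)-\nu(\alpha^k)|\le C\Big(\frac\delta{|Y|}\Big)^{1/2}\min(1,|k|\delta)^{p+1}\sqrt{\log(2+|k|)}\qquad(k\in\bbz).
\end{equation}
Since $0<s<p+1$, the product of the last two factors is at most $C(|k|\delta)^s\sqrt{\log(2/\delta)}$. Combining (\ref{nu}) and (\ref{hoeff}), we obtain
\begin{equation}\label{mu}
\mu(\alpha^{-n})=1+o(1),\qquad|\mu(\alpha^k)|\le\delta^{s+1/2-o(1)}(1+k)^s\quad(k\ge0).
\end{equation}

\emph{Step 3: the set.} Let $E$ consist of the point $\theta=0$ and the supports of the measures $\mu$ for all $j$. This set is closed and countably infinite.

For small $c$, the disc with centre $\zeta$ and radius $c\,d(\zeta,Z)^\gamma$ meets $\bbt$ inside a single complementary arc of $Z$. If it meets $Y_j$, that complementary arc lies in one arc of $Y_j$. The radius is then at most $c\ell^\gamma\le2c\delta$, so the disc meets at most two arcs $J$. Lemma \ref{count} gives $\kappa(E)\le\gamma$.

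If $f$ is admissible for $\Omega(n)$, then $\mu(f)=\mu(\alpha^{-n})$. By (\ref{mu}),
$$
\Omega(n)\ge\delta^{-s-1/2+o(1)}\ge n^{(s+1/2)\gamma-o(1)}.
$$
As $\Omega$ takes finite values, the first inequality also shows that $n\to\infty$ with $j$. Theorem \ref{main} now yields
$$
\big(s+\tfrac12\big)\gamma\le\tau_s(E)\le\big(s+\tfrac12\big)\kappa(E)\le\big(s+\tfrac12\big)\gamma.\qedhere
$$
\end{proof}

\end{document}
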